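\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\minrk}{minrk}
\DeclareMathOperator{\Cond}{Cond}

\begin{document}

\title{{\bf On Nearly Linear Minrank and a Bounded Lov\'asz Theta Function}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haviv constructed $n$-vertex graphs with a bounded $\vartheta$-function whose minrank over a prime field is at least $n^\delta$, where $\delta$ is a small positive constant.
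We show that $\delta$ can be any constant smaller than $1$, which is best possible.
Namely, for every $\eps>0$ there is a constant $c$ such that for every prime $p$ there are arbitrarily large explicit graphs with $\vartheta$-function at most $c$ and minrank at least $n^{1-\eps}$ over every field of characteristic $p$.
If $\vartheta$ is replaced by the vector chromatic number of the complement, one graph serves all fields.
The proofs combine nearly complete Ruzsa--Szemer\'edi graphs with condensers of constant seed length.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Shannon capacity of a graph~\cite{Shannon56} is the exponential growth rate of the independence numbers of its strong powers. Much of what is known about it comes from two upper bounds, one geometric and one algebraic. This paper asks how large the algebraic bound can be when the geometric one is a constant.

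The geometric bound is the $\vartheta$-function of Lov\'asz~\cite{Lovasz79}. Assign a unit vector $u_x$ to every vertex $x$ of a graph $G$ so that distinct non-adjacent vertices get orthogonal vectors, and choose one more unit vector $u$. Then $\vartheta(G)$ is the least possible value of $\max_x \ip{u_x}{u}^{-2}$. It is the value of a semidefinite program, so it can be approximated efficiently.

The algebraic bound is the minrank parameter of Haemers~\cite{Haemers79}. For a field $\F$, the quantity $\minrk_\F(G)$ is the least rank of a matrix over $\F$, indexed by the vertices of $G$, that is nonzero along the diagonal and vanishes on all pairs of distinct non-adjacent vertices. Over a finite field it equals the length of an optimal linear index code for $G$~\cite{BBJK11}. With this application in mind, Chlamt\'a\v{c} and Haviv~\cite{CH14} used the $\vartheta$-function to design approximation algorithms for minrank. Their approach rests on the rounding method of Karger, Motwani, and Sudan~\cite{KMS98}, which shows that for every fixed integer $c \geq 3$ and every $n$-vertex graph $G$,
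\begin{equation}\label{eq:KMS}
\vartheta(G) \leq c \quad\Longrightarrow\quad \minrk_\F(G) \leq \chi(\overline{G}) \leq n^{1-\frac{3}{c+1}+o(1)}.
\end{equation}

Haviv~\cite{Haviv18} proved that the bound on the minrank in~\eqref{eq:KMS} cannot be lowered to $n^{o(1)}$. For every prime $p$ he gave graphs with $\vartheta(G) \leq c(p)$ and minrank at least $n^{\delta(p)}$ over $\F_p$. His exponent is $0.1499$ for $p=2$, and for $p=\Theta(\log n)$ he obtained every exponent below $0.1887$. To our knowledge, no larger exponent has since been obtained for graphs with a bounded $\vartheta$-function. This leaves room for a bound of $n^{1-\eps_0}$ on the minrank of all large graphs with a bounded $\vartheta$-function, where $\eps_0>0$ is an absolute constant. Our main result shows that there is no such bound.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there exists $c=c(\eps)$ with the following property. For every prime $p$ and infinitely many $n$, there is an $n$-vertex graph $G$ such that
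\[ \vartheta(G) \leq c \qquad\text{and}\qquad \minrk_\F(G) \geq n^{1-\eps} \]
for every field $\F$ of characteristic $p$. If $c$ is allowed to depend on $p$ as well, such graphs exist for all sufficiently large $n$.
\end{theorem}
\noindent
By~\eqref{eq:KMS}, no constant $c$ allows a minrank of $n^{1-o(1)}$, so the range of exponents in Theorem~\ref{thm:main} is optimal. Letting $\eps$ tend to zero slowly, one gets a minrank of $n^{1-o(1)}$ with a $\vartheta$-function that grows as slowly as desired.

The same exponent is attained when the prime grows with the graph.

\begin{theorem}\label{thm:log}
For every $\eps>0$ there exists $c=c(\eps)$ such that for every sufficiently large prime $p$ there is a graph $G$ on $n=2^{\Theta(p)}$ vertices with $\vartheta(G) \leq c$ and $\minrk_{\F_p}(G) \geq n^{1-\eps}$.
\end{theorem}

Our third result concerns the vector chromatic number $\chi_v$ (see Definition~\ref{def:chiv}), which satisfies $\chi_v(\overline{G}) \leq \vartheta(G)$ and can replace $\vartheta$ in~\eqref{eq:KMS}. Graphs with $\chi_v(\overline{G}) \leq 3$ and minrank $n^{\Omega(1)}$ were given in~\cite{Haviv18} for large prime fields, and by Golovnev and Haviv~\cite{GH20} for all finite fields. With a larger constant in place of $3$, we get a nearly linear minrank over all fields at once.

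\begin{theorem}\label{thm:chiv}
For every $\eps>0$ there exists $c=c(\eps)$ such that for every sufficiently large $n$ there is an $n$-vertex graph $G$ with $\chi_v(\overline{G}) \leq c$ and $\minrk_\F(G) \geq n^{1-\eps}$ for every field $\F$.
\end{theorem}

For a fixed $\eps$, the graphs in all three theorems can be constructed deterministically in time polynomial in $n$. This uses a condenser of Raz~\cite{Raz05}. Their existence does not rely on that result, and our probabilistic construction gives $c(\eps) \leq 2^{2^{O(1/\eps)}}$.

\subsection{Techniques and Related Work}

The lower bounds in~\cite{Haviv18,GH20} are derived from upper bounds for the complement, through the inequality $\minrk_\F(G) \cdot \minrk_\F(\overline{G}) \geq n$. We bound the rank directly. The {\em term rank} of a matrix is the largest number of nonzero entries no two of which share a row or a column. We construct a zero pattern such that every $n \times n$ matrix obeying it, over any field, has rank within a factor $n^{\eps}$ of its term rank (Proposition~\ref{prop:termrank}). This statement does not mention the diagonal, so it can be proved by an induction that passes to off-diagonal blocks.

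The pattern has two ingredients. The first is a variant of the geometric construction of Alon, Moitra, and Sudakov~\cite{AMS13}, who built on Fox and Loh~\cite{FL12} to split a nearly complete graph into a nearly linear number of induced matchings. What we need from it is that the matchings are kept induced by pairs of vectors forming a distinctly obtuse angle. Zeros on such pairs turn every matching into a block-diagonal submatrix, and they keep the vector chromatic number bounded. The second ingredient is a sampled graph product, in the manner of Berman and Schnitger~\cite{BS92} and Feige~\cite{Feige97}. Using such a product for minrank was proposed in~\cite{Haviv18}, and condensers were used to derandomize such products by Zuckerman~\cite{Zuckerman07}.

To pass from $\chi_v$ to $\vartheta$, we keep only the zeros whose inner products lie in one residue class modulo a large power of $p$. The other zeros are restored by multiplying entrywise by a matrix of low rank. This matrix comes from the binomial polynomials of Frankl and Wilson~\cite{FW81}, which were applied to minrank in~\cite{LS09,Haviv18}.

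Large gaps between the two parameters were already known when $\vartheta$ is unbounded. Lubetzky and Stav~\cite{LS09} obtained a ratio of $n^{1/2-o(1)}$, and Linz~\cite{Linz24} obtained a ratio of $n^{1-\eps}$ from generalized Johnson graphs. In both works the $\vartheta$-function is a positive power of $n$. For the chromatic number of graphs with a bounded vector chromatic number, see~\cite{FLS04} and the recent work~\cite{DKYY26}. Lower bounds on the chromatic number do not by themselves give polynomial lower bounds on the minrank.

We leave two questions open. The first is the growth of $c(\eps)$, which by~\eqref{eq:KMS} must be $\Omega(1/\eps)$. In particular, we do not improve the exponents of~\cite{Haviv18} for its specific small constants, such as $\vartheta(G) \leq 16$. The second is whether Theorem~\ref{thm:main} has an analogue in characteristic zero, where we handle only $\chi_v$.

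\paragraph{Outline.}
Section~\ref{sec:prelim} collects definitions and tools. Section~\ref{sec:matchings} contains the main argument, which compares rank with term rank. Section~\ref{sec:poly} constructs the low-rank matrix used in characteristic $p$. Theorems~\ref{thm:main},~\ref{thm:log}, and~\ref{thm:chiv} are derived in Section~\ref{sec:separation}.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple and undirected, $[n]=\{1,\ldots,n\}$, and $\log$ is the logarithm to base $2$. We write $M[A,B]$ for the submatrix of $M$ with row set $A$ and column set $B$.

\subsection{Minrank and Term Rank}

\begin{definition}
A matrix $M \in \F^{n \times n}$ {\em represents} a graph $G$ on the vertex set $[n]$ if all its diagonal entries are nonzero and $M_{x,y}=0$ for all distinct non-adjacent $x,y$. The least rank of such a matrix is denoted by $\minrk_\F(G)$.
\end{definition}

We denote the term rank of $M$ by $\tau(M)$. Thus $\tau(M)=n$ whenever $M$ represents an $n$-vertex graph. A {\em line} of $M$ is a row or a column, and a {\em cover} of $M$ is a set of lines containing all the nonzero entries. By K\H{o}nig's theorem, $\tau(M)$ is the smallest size of a cover.

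For sparse matrices the rank is close to the term rank. The following is a form of this well-known observation (cf.~\cite{GRW18}).

\begin{lemma}\label{lemma:sparse}
Let $\Lambda \geq 1$. Suppose that the nonzero entries of a matrix $M$ are colored red and blue, with at most $\Lambda$ red entries in each row and at most $\Lambda$ blue entries in each column. Then $\tau(M) \leq 5\Lambda \cdot \rank(M)$.
\end{lemma}

\begin{proof}
Let $k=\tau(M)$. After permuting the columns, $M$ has a $k \times k$ submatrix $M'$ with no zero on its diagonal, and $M'$ has at most $2\Lambda k$ nonzero entries. Join distinct $i,j \in [k]$ if $M'_{i,j} \neq 0$ or $M'_{j,i} \neq 0$. The resulting graph has average degree at most $4\Lambda$, so by Tur\'an's theorem it has an independent set of size at least $k/(4\Lambda+1) \geq k/(5\Lambda)$. This set indexes a nonsingular diagonal submatrix of $M'$.
\end{proof}

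\subsection{Vector Chromatic Number}

\begin{definition}[\cite{KMS98}]\label{def:chiv}
The {\em vector chromatic number} $\chi_v(H)$ of a graph $H$ is the infimum of all $\kappa>1$ for which the vertices can be assigned unit vectors $w_x$ with $\ip{w_x}{w_y} \leq -\frac{1}{\kappa-1}$ for every edge $\{x,y\}$.
\end{definition}

We will need to bound $\chi_v$ for a union of several graphs.

\begin{lemma}\label{lemma:union}
Let $H$ be a graph in which every vertex $x$ is assigned nonzero vectors $v_1(x),\ldots,v_t(x)$ of norm at most $q$. Suppose that for every edge $\{x,y\}$ there is an $i$ with $\ip{v_i(x)}{v_i(y)} \leq -1$. Then $\chi_v(H) \leq 1+2tq^2 e^{2t^2q^2}$.
\end{lemma}

\begin{proof}
For vertices $x,y$, write $z_i=\ip{v_i(x)}{v_i(y)} \in [-q^2,q^2]$ and define
\[ \Phi_{x,y} = \sum_{i=1}^t z_i \prod_{j \neq i} e^{t z_j} = e^{t(z_1+\cdots+z_t)} \cdot \sum_{i=1}^t z_i e^{-t z_i}. \]
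The first expression is a power series in $z_1,\ldots,z_t$ with nonnegative coefficients, so $\Phi$ is positive semidefinite by the Schur product theorem. Its diagonal entries lie in $(0,tq^2e^{t^2q^2}]$. The function $ze^{-tz}$ is at most $1/(et)$ for all real $z$, and at most $-1$ for $z \leq -1$. Hence, on an edge, the last sum is at most $-1+1/e<-1/2$, and $\Phi_{x,y} \leq -\frac12 e^{-t^2q^2}$. It remains to write $\Phi$ as a Gram matrix and normalize the vectors.
\end{proof}

\subsection{Evasive Maps and Condensers}

The following property is a form of list recovery of codes.

\begin{definition}\label{def:evasive}
Maps $\pi_1,\ldots,\pi_t:[n] \to V$ are {\em $(\ell,\Lambda)$-evasive} if for all sets $L_1,\ldots,L_t \subseteq V$, each of size at most $\ell$, there are at most $\Lambda$ elements $x \in [n]$ such that $\pi_i(x) \in L_i$ for at least $t/2$ indices $i$.
\end{definition}

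Random maps are evasive. To get explicit ones we use condensers with a constant seed length, due to Raz~\cite{Raz05} (see also~\cite{BKSSW10,Zuckerman07,DR08}).

\begin{theorem}[\cite{Raz05}]\label{thm:Raz}
For all $\alpha,\beta \in (0,1)$ there exist an integer $t$ and $\sigma>0$ such that for every sufficiently large $N$ there is a polynomial-time computable map $\Cond:\{0,1\}^N \times [t] \to \{0,1\}^m$, with $m \geq \sigma N$, satisfying the following. If $X \subseteq \{0,1\}^N$ has size at least $2^{\alpha N}$ and $(x,i)$ is uniform in $X \times [t]$, then $\Cond(x,i)$ is within statistical distance $1/4$ of a distribution whose probabilities are all at most $2^{-(1-\beta)m}$.
\end{theorem}

\begin{lemma}\label{lemma:evasive}
Let $\beta,\gamma \in (0,1)$, and let $\Sigma$ be a set whose size $s \geq 2$ is a power of $2$. There exist constants $t,C$ such that for every sufficiently large $n$ there are an integer $d \in [C^{-1}\log n, C\log n]$ and $(s^{(1-\beta)d},n^\gamma)$-evasive maps $\pi_1,\ldots,\pi_t:[n] \to \Sigma^d$. One may also require either one of the following.
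\begin{enumerate}
\item\label{itm:random} $t=\lceil 16/(\beta\gamma) \rceil$ and $C=(4\log s)/\gamma$.
\item\label{itm:explicit} The maps can be computed in time polynomial in $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Item~\ref{itm:random}, let $d=\lfloor \gamma \log n/(2\log s) \rfloor$, so that $n^{\gamma/4} \leq s^d \leq n^{\gamma/2}$. Choose all the values $\pi_i(x)$ uniformly and independently, and fix sets $L_1,\ldots,L_t$ of size at most $s^{(1-\beta)d}$. A given $x$ satisfies $\pi_i(x) \in L_i$ for at least $t/2$ indices with probability at most
\[ 2^t \cdot s^{-\beta d t/2} \leq 2^t \cdot n^{-2} \leq \frac{1}{2n}. \]
The probability that $k=\lceil n^\gamma \rceil$ elements do so is therefore at most $n^k(2n)^{-k}=2^{-k}$. There are at most $2^{ts^d}<2^k$ choices for the sets, so a union bound applies.

For Item~\ref{itm:explicit}, apply Theorem~\ref{thm:Raz} with the parameters $\gamma/2$ and $\beta/2$ and with $N=\lceil \log n \rceil$, and view $[n]$ as a subset of $\{0,1\}^N$. The image of $\Cond$ has at most $t2^N$ elements, which forces $m=O(N)$. Let $d=\lfloor m/\log s \rfloor$, and let $\pi_i(x) \in \Sigma^d$ consist of the first $d\log s$ bits of $\Cond(x,i)$. Suppose that sets $L_1,\ldots,L_t$ violate Definition~\ref{def:evasive}, and let $X$ be the set of elements counted there. Then $|X|>n^\gamma \geq 2^{\gamma N/2}$. For a uniform $(x,i) \in X \times [t]$, the string $\Cond(x,i)$ has a prefix in $L_1 \cup \cdots \cup L_t$ with probability at least $1/2$. But at most $ts \cdot 2^{(1-\beta)m}$ strings have such a prefix, so this probability is at most $1/4+ts \cdot 2^{-\beta m/2}<1/2$, a contradiction.
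\end{proof}

\subsection{Linear Algebra Facts}

We write $M \circ N$ for the entrywise product of two matrices.

\begin{fact}\label{fact:rank}
Over every field, $\rank(M \circ N) \leq \rank(M) \cdot \rank(N)$. The rank of an integer matrix over a field of characteristic $p$ is at most its rank over $\R$.
\end{fact}

\begin{proof}
The matrix $M \circ N$ is a submatrix of $M \otimes N$. An integer minor that is nonzero modulo $p$ is nonzero.
\end{proof}

\section{Lower Bounds on Rank via Induced Matchings}\label{sec:matchings}

From now on, for integers $q \geq 2$ and $d \geq 1$, we write
\begin{equation}\label{eq:V}
V=\{\pm1,\pm2,\ldots,\pm q\}^d \qquad\text{and}\qquad \ell = e^{-d/(2q^4)} \cdot |V|.
\end{equation}
Note that $\ell \geq 2^{-d}|V| = q^d$.

\begin{definition}
A pair $(a,b) \in V \times V$ is {\em obtuse} if $\ip{a}{b} \leq -d$, and it is {\em acute} if $\ip{a}{b}>d$.
\end{definition}

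\subsection{A Nearly Complete Union of Matchings}

The next two lemmas adapt the construction of~\cite[Section~2.1]{AMS13}. The first says that acute pairs are rare.

\begin{lemma}\label{lemma:acute}
For every $a \in V$ there are at most $\ell$ vectors $b \in V$ such that $(a,b)$ is acute.
\end{lemma}

\begin{proof}
For a uniform $b \in V$, the terms $a_jb_j$ are independent, have mean zero, and lie in $[-q^2,q^2]$. By Hoeffding's inequality, their sum exceeds $d$ with probability at most $e^{-d/(2q^4)}$.
\end{proof}

The second splits all the other pairs into few matchings.

\begin{lemma}\label{lemma:matchings}
The non-acute pairs in $V \times V$ can be partitioned into at most $q^2d \cdot 50^d \cdot \ell$ classes with the following property. If $(a,b)$ and $(a',b')$ are distinct pairs of the same class, then $a \neq a'$, $b \neq b'$, and $(a,b')$ is obtuse.
\end{lemma}

\begin{proof}
The number of vectors $z \in \Z^d$ with $\|z\|^2 \leq 4d$ is at most
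\[ e^{d/2} \sum_{z \in \Z^d} e^{-\|z\|^2/8} \leq \Big( e^{1/2} \big(1+\sqrt{8\pi}\big) \Big)^d < 10^d. \]
We can therefore color $V$ greedily with $10^d$ colors so that distinct vectors $a,a'$ of the same color satisfy $\|a-a'\|^2>4d$.

Classify the non-acute pairs $(a,b)$ according to the difference $a-b$, the integer $\|a\|^2$, and the color of $a$. The number of classes is at most
\[ (4q+1)^d \cdot q^2d \cdot 10^d \leq q^2d \cdot 50^d \cdot q^d \leq q^2d \cdot 50^d \cdot \ell. \]
Let $(a,b)$ and $(a',b')$ be distinct pairs of one class, and put $z=a-a'=b-b'$. Then $z \neq 0$, so the coloring gives $\|z\|^2>4d$. From $\|a-z\|^2=\|a\|^2$ we get $\ip{a}{z}=\|z\|^2/2>2d$. Consequently,
\[ \ip{a}{b'} = \ip{a}{b}-\ip{a}{z} < d-2d=-d. \qedhere \]
\end{proof}

\subsection{Rank versus Term Rank}

We come to the main step of the paper.

\begin{proposition}\label{prop:termrank}
Let $\gamma \in (0,1)$ and $\Lambda \geq 1$, and let $q,d,t$ be positive integers with
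\begin{equation}\label{eq:conditions}
q^\gamma \geq 64 \qquad\text{and}\qquad 2tq^2d \cdot 50^d \leq 64^d.
\end{equation}
Let $\pi_1,\ldots,\pi_t:[n] \to V$ be $(2\ell,\Lambda)$-evasive maps. Suppose that $M$ is an $n \times n$ matrix over a field, such that $M_{x,y}=0$ whenever $(\pi_i(x),\pi_i(y))$ is obtuse for some $i$. Then
\[ \tau(M) \leq 10\Lambda \cdot n^\gamma \cdot \rank(M). \]
\end{proposition}

\begin{proof}
We show by induction on $|A|$ that for all $A,B \subseteq [n]$,
\begin{equation}\label{eq:induction}
\tau(M[A,B]) \leq 10\Lambda \cdot |A|^\gamma \cdot \rank(M[A,B]).
\end{equation}
This is trivial for $A=\emptyset$. Assume $A \neq \emptyset$, and let $r=\rank(M[A,B])$. We will use covers of many small blocks to find a few lines whose deletion leaves a sparse matrix.

\paragraph{The blocks.}
For $i \in [t]$ and $a,b \in V$, let
\[ A_{i,a}=A \cap \pi_i^{-1}(a), \qquad B_{i,b}=B \cap \pi_i^{-1}(b), \qquad M_{i,a,b}=M[A_{i,a},B_{i,b}]. \]
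Call $a$ {\em $i$-heavy} if $|A_{i,a}|>|A|/\ell$. For each $i$, fewer than $\ell$ vectors are $i$-heavy. Let $P_i$ be the set of non-acute pairs $(a,b)$ in which $a$ is not $i$-heavy.

Fix $i$, and let $(a_1,b_1),\ldots,(a_k,b_k)$ be a class from Lemma~\ref{lemma:matchings}. The row sets $A_{i,a_j}$ are pairwise disjoint, and so are the column sets $B_{i,b_j}$. For $j \neq j'$ the pair $(a_j,b_{j'})$ is obtuse, so the block $M_{i,a_j,b_{j'}}$ is zero. Hence the blocks $M_{i,a_j,b_j}$ form a block-diagonal submatrix of $M[A,B]$, and their ranks add up to at most $r$. Summing over the classes gives
\begin{equation}\label{eq:ranksum}
\sum_{(a,b) \in P_i} \rank(M_{i,a,b}) \leq q^2d \cdot 50^d \cdot \ell \cdot r.
\end{equation}

\paragraph{The deleted lines.}
For $(a,b) \in P_i$, the block $M_{i,a,b}$ has at most $|A|/\ell<|A|$ rows. By the induction hypothesis and K\H{o}nig's theorem, it has a cover $C_{i,a,b}$ with
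\[ |C_{i,a,b}| \leq 10\Lambda \cdot (|A|/\ell)^\gamma \cdot \rank(M_{i,a,b}). \]
We view $C_{i,a,b}$ as a set of lines of $M[A,B]$. Since $\ell^\gamma \geq q^{\gamma d} \geq 64^d$, it follows from~\eqref{eq:ranksum} and~\eqref{eq:conditions} that
\[ \sum_{i=1}^t \sum_{(a,b) \in P_i} |C_{i,a,b}| \leq 10\Lambda |A|^\gamma \cdot \frac{tq^2d \cdot 50^d}{64^d} \cdot \ell r \leq 5\Lambda |A|^\gamma \cdot \ell r. \]
Delete from $M[A,B]$ every line that belongs to more than $\ell$ of these covers, and denote the remaining matrix by $M[A',B']$. At most $5\Lambda|A|^\gamma r$ lines are deleted.

\paragraph{The remaining matrix.}
For $i \in [t]$, $x \in A'$, and $y \in B'$, define two subsets of $V$.
\begin{itemize}
\item $L_i(x)$ consists of all $b$ such that either $(\pi_i(x),b)$ is acute, or $(\pi_i(x),b) \in P_i$ and row $x$ belongs to $C_{i,\pi_i(x),b}$.
\item $L'_i(y)$ consists of all $a$ such that either $a$ is $i$-heavy, or $(a,\pi_i(y)) \in P_i$ and column $y$ belongs to $C_{i,a,\pi_i(y)}$.
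\end{itemize}
Both sets have size at most $2\ell$. Indeed, the first alternative contributes at most $\ell$ vectors, by Lemma~\ref{lemma:acute} and by the bound on the number of heavy vectors respectively. The second contributes at most $\ell$ vectors because the line was not deleted.

Consider a nonzero entry $M_{x,y}$ of $M[A',B']$. We claim that for every $i \in [t]$,
\begin{equation}\label{eq:either}
\pi_i(y) \in L_i(x) \qquad\text{or}\qquad \pi_i(x) \in L'_i(y).
\end{equation}
Let $a=\pi_i(x)$ and $b=\pi_i(y)$. If $(a,b)$ is acute or $a$ is $i$-heavy, then~\eqref{eq:either} holds by definition. Otherwise $(a,b) \in P_i$, and the cover $C_{i,a,b}$ contains row $x$ or column $y$, which again gives~\eqref{eq:either}.

Color the entry red if the first option in~\eqref{eq:either} holds for at least $t/2$ indices $i$, and blue otherwise. For a blue entry, the second option holds for at least $t/2$ indices. Evasiveness, applied to $L_1(x),\ldots,L_t(x)$, shows that row $x$ has at most $\Lambda$ red entries. Applied to $L'_1(y),\ldots,L'_t(y)$, it shows that column $y$ has at most $\Lambda$ blue entries. By Lemma~\ref{lemma:sparse}, $\tau(M[A',B']) \leq 5\Lambda r$. Each deleted line adds at most $1$ to the term rank, so
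\[ \tau(M[A,B]) \leq 5\Lambda|A|^\gamma r + 5\Lambda r \leq 10\Lambda|A|^\gamma r, \]
which is~\eqref{eq:induction}.
\end{proof}

\section{Upper Bounds on Rank via Binomial Polynomials}\label{sec:poly}

In this section $Q$ is a power of a prime $p$. We show that in characteristic $p$, a matrix of low rank can test the following condition.

\begin{definition}
A pair $(a,b) \in V \times V$ is {\em $Q$-congruent} if $\|a\|^2 \equiv \|b\|^2 \equiv \ip{a}{b} \pmod{Q}$.
\end{definition}
\noindent
The condition is symmetric in $a$ and $b$, and it holds when $a=b$. We recall a standard fact, used in~\cite{FW81}.

\begin{fact}\label{fact:binom}
For every integer $z$, the integer $\binom{z-1}{Q-1}$ is nonzero modulo $p$ if and only if $Q$ divides $z$.
\end{fact}

\begin{proof}
This integer is the coefficient of $X^{Q-1}$ in the power series $(1+X)^{z-1}$. In $\F_p[X]/(X^Q)$ we have $(1+X)^Q=1$, so its residue modulo $p$ depends only on $z$ modulo $Q$. It equals $0$ for $1 \leq z<Q$ and $1$ for $z=Q$.
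\end{proof}

\begin{proposition}\label{prop:congruent}
Over every field of characteristic $p$ there is a matrix $N$, indexed by $V \times V$, such that $N_{a,b} \neq 0$ if and only if $(a,b)$ is $Q$-congruent, and
\[ \rank(N) \leq \big(2e(1+d/Q)\big)^Q. \]
\end{proposition}

\begin{proof}
Define an integer matrix by
\[ N_{a,b}=\binom{\ip{a}{b}-\|a\|^2-1}{Q-1} \quad\text{if } \|a\|^2 \equiv \|b\|^2 \pmod{Q}, \]
and $N_{a,b}=0$ otherwise. By Fact~\ref{fact:binom}, its reduction modulo $p$ has the required support. The matrix is block diagonal, with one block for each residue of $\|a\|^2$ modulo $Q$. Within a block, each row is given by a real polynomial of degree less than $Q$ in the $d$ coordinates of $b$. The real rank of $N$ is therefore at most
\[ Q \cdot \binom{d+Q}{Q} \leq 2^Q \cdot \Big(\frac{e(d+Q)}{Q}\Big)^Q, \]
and Fact~\ref{fact:rank} completes the proof.
\end{proof}

\section{Separations between Minrank and the Semidefinite Parameters}\label{sec:separation}

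All three theorems use the same parameters. Given $\eps \in (0,1)$, put
\[ \gamma=\frac{\eps}{4}, \qquad q=2^{\lceil 6/\gamma \rceil}, \qquad \beta=\frac{1}{4q^4\ln(2q)}. \]
Apply Lemma~\ref{lemma:evasive} with $\Sigma=\{\pm1,\ldots,\pm q\}$. It provides constants $t$ and $C$ that depend only on $\eps$. For every sufficiently large $n$, it also provides an integer $d \in [C^{-1}\log n,C\log n]$ and $(|V|^{1-\beta},n^\gamma)$-evasive maps $\pi_1,\ldots,\pi_t:[n] \to V$, where $V$ is as in~\eqref{eq:V}. Since $d$ tends to infinity with $n$, we may assume that~\eqref{eq:conditions} holds and that
\[ |V|^{1-\beta}=e^{-d/(4q^4)} \cdot |V| \geq 2\ell. \]
Proposition~\ref{prop:termrank} with $\Lambda=n^\gamma$ now gives the following.

\begin{corollary}\label{cor:rank}
Let $M$ be an $n \times n$ matrix over a field with no zero on its diagonal, such that $M_{x,y}=0$ whenever $(\pi_i(x),\pi_i(y))$ is obtuse for some $i$. Then $\rank(M) \geq n^{1-2\gamma}/10$.
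\end{corollary}

The graphs below are defined directly from the maps $\pi_i$, so they are explicit when Item~\ref{itm:explicit} of Lemma~\ref{lemma:evasive} is used. We begin with the vector chromatic number.

\begin{proof}[Proof of Theorem~\ref{thm:chiv}]
Let $G$ be the graph on $[n]$ in which distinct $x$ and $y$ are non-adjacent if and only if $(\pi_i(x),\pi_i(y))$ is obtuse for some $i$. By Corollary~\ref{cor:rank}, its minrank over every field is at least $n^{1-2\gamma}/10 \geq n^{1-\eps}$. The vectors $v_i(x)=\pi_i(x)/\sqrt{d}$ are nonzero and have norm at most $q$, so Lemma~\ref{lemma:union} gives $\chi_v(\overline{G}) \leq 1+2tq^2e^{2t^2q^2}$.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:log} both follow from the next statement.

\begin{theorem}\label{thm:general}
For every $\eps \in (0,1)$ there exist $\eta \in (0,1)$ and $K>0$ such that the following holds for all sufficiently large $n$. For every prime $p$ and every power $Q$ of $p$ with $2 \leq Q \leq \eta\log n$, there is an $n$-vertex graph $G$ with $\vartheta(G) \leq n^{K/Q}$ and $\minrk_\F(G) \geq n^{1-\eps}$ for every field $\F$ of characteristic $p$.
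\end{theorem}

\begin{proof}
Choose $\eta \in (0,1)$ so small that
\begin{equation}\label{eq:eta}
t\eta \cdot \log\big(2e(1+C/\eta)\big) \leq \gamma.
\end{equation}
Let $G$ be the graph on $[n]$ in which distinct $x$ and $y$ are non-adjacent if and only if for some $i$ the pair $(\pi_i(x),\pi_i(y))$ is both obtuse and $Q$-congruent.

We first bound the minrank. Let $M$ represent $G$ over a field of characteristic $p$. Take $N$ from Proposition~\ref{prop:congruent}, and define an $n \times n$ matrix $N'$ by
\[ N'_{x,y}=\prod_{i=1}^t N_{\pi_i(x),\pi_i(y)}. \]
The expression $(2e(1+d/Q))^Q$ is increasing in both $d$ and $Q$. Using $d \leq C\log n$ and $Q \leq \eta\log n$, together with Fact~\ref{fact:rank} and~\eqref{eq:eta}, we get
\[ \rank(N') \leq \big(2e(1+C/\eta)\big)^{t\eta\log n} \leq n^\gamma. \]
The matrix $M \circ N'$ has no zero on its diagonal. Suppose that $(\pi_i(x),\pi_i(y))$ is obtuse, which in particular forces $x \neq y$. If this pair is $Q$-congruent then $M_{x,y}=0$, and if it is not then $N'_{x,y}=0$. Thus Corollary~\ref{cor:rank} applies to $M \circ N'$, and
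\[ \rank(M) \geq \frac{\rank(M \circ N')}{\rank(N')} \geq \frac{n^{1-3\gamma}}{10} \geq n^{1-\eps}. \]

We next bound $\vartheta(G)$. Let $J=\lceil q^2d/Q \rceil$. For $a \in V$, let $T_1(a)<\cdots<T_J(a)$ be the $J$ smallest integers $T \geq d$ with $T \equiv -\|a\|^2 \pmod{Q}$. They include all such integers in $[d,q^2d]$. Define
\[ f_j(a)=\Big(1,\frac{a}{\sqrt{T_j(a)}}\Big) \in \R^{d+1} \qquad\text{and}\qquad w_x=\bigotimes_{i=1}^t \bigotimes_{j=1}^J f_j(\pi_i(x)). \]
If $(a,b)$ is obtuse and $Q$-congruent, then $T=-\ip{a}{b}$ lies in $[d,q^2d]$, and $T=T_j(a)=T_j(b)$ for some $j \in [J]$. For this $j$ we have $\ip{f_j(a)}{f_j(b)}=1-T/T=0$. It follows that $w_x$ and $w_y$ are orthogonal for all distinct non-adjacent $x$ and $y$.

Let $u$ be the tensor product of $tJ$ copies of $(1,0,\ldots,0)$. Then $\ip{w_x}{u}=1$ for every $x$. Since $\|f_j(a)\|^2 \leq 1+q^2$, the unit vectors $w_x/\|w_x\|$ show that
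\[ \vartheta(G) \leq \max_x \|w_x\|^2 \leq (1+q^2)^{tJ}. \]
Finally, $J \leq (q^2C+1)(\log n)/Q$, so $\vartheta(G) \leq n^{K/Q}$ for $K=t(q^2C+1)\log(1+q^2)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:log}]
Take $\eta$ and $K$ from Theorem~\ref{thm:general}, and put $c=2^{2K/\eta}$, which depends only on $\eps$. For a sufficiently large prime power $Q$, let $n=\lceil 2^{Q/\eta} \rceil$. Then $Q \leq \eta\log n \leq 2Q$, so the graph of Theorem~\ref{thm:general} satisfies $\vartheta(G) \leq c$. Letting $Q$ range over the powers of a fixed prime proves the first part of Theorem~\ref{thm:main}. Letting it range over the primes proves Theorem~\ref{thm:log}.

For the second part of Theorem~\ref{thm:main}, fix $p$ and a sufficiently large $n$, and let $Q$ be the largest power of $p$ not exceeding $\eta\log n$. Then $Q>(\eta\log n)/p$, and hence $\vartheta(G) \leq 2^{pK/\eta}$.
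\end{proof}

With Item~\ref{itm:random} of Lemma~\ref{lemma:evasive}, each of $q$, $1/\beta$, $t$, $C$, $1/\eta$, and $K$ can be taken to be at most $2^{O(1/\eps)}$. This gives the bound $c(\eps) \leq 2^{2^{O(1/\eps)}}$ stated in the introduction.

\begin{thebibliography}{99}

\bibitem{AMS13}
N.~Alon, A.~Moitra, and B.~Sudakov.
Nearly complete graphs decomposable into large induced matchings and their applications.
{\em J. Eur. Math. Soc.}, 15(5), 2013. arXiv:1111.0253.

\bibitem{BBJK11}
Z.~Bar-Yossef, Y.~Birk, T.~S. Jayram, and T.~Kol.
Index coding with side information.
{\em IEEE Trans. Inform. Theory}, 57(3), 2011.

\bibitem{BKSSW10}
B.~Barak, G.~Kindler, R.~Shaltiel, B.~Sudakov, and A.~Wigderson.
Simulating independence: New constructions of condensers, Ramsey graphs, dispersers, and extractors.
{\em J. ACM}, 57(4), 2010.

\bibitem{BS92}
P.~Berman and G.~Schnitger.
On the complexity of approximating the independent set problem.
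{\em Inform. and Comput.}, 96(1), 1992.

\bibitem{CH14}
E.~Chlamt\'a\v{c} and I.~Haviv.
Linear index coding via semidefinite programming.
{\em Combin. Probab. Comput.}, 23(2), 2014.

\bibitem{DKYY26}
K.~Deguchi, K.~Kawarabayashi, H.~Yoneda, and M.~Yoneda.
An $O(n^{0.1537})$-coloring algorithm for 3-colorable graphs.
arXiv:2610.35859, 2026.

\bibitem{DR08}
Z.~Dvir and R.~Raz.
Analyzing linear mergers.
{\em Random Structures Algorithms}, 32(3), 2008.

\bibitem{Feige97}
U.~Feige.
Randomized graph products, chromatic numbers, and the Lov\'asz $\vartheta$-function.
{\em Combinatorica}, 17(1), 1997.

\bibitem{FLS04}
U.~Feige, M.~Langberg, and G.~Schechtman.
Graphs with tiny vector chromatic numbers and huge chromatic numbers.
{\em SIAM J. Comput.}, 33(6), 2004.

\bibitem{FL12}
J.~Fox and P.-S. Loh.
On a problem of Erd\H{o}s and Rothschild on edges in triangles.
{\em Combinatorica}, 32(6), 2012.

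\bibitem{FW81}
P.~Frankl and R.~M. Wilson.
Intersection theorems with geometric consequences.
{\em Combinatorica}, 1(4), 1981.

\bibitem{GH20}
A.~Golovnev and I.~Haviv.
The (generalized) orthogonality dimension of (generalized) Kneser graphs: Bounds and applications.
arXiv:2002.08580, 2020.

\bibitem{GRW18}
A.~Golovnev, O.~Regev, and O.~Weinstein.
The minrank of random graphs.
{\em IEEE Trans. Inform. Theory}, 64(11), 2018.

\bibitem{Haemers79}
W.~Haemers.
On some problems of Lov\'asz concerning the Shannon capacity of a graph.
{\em IEEE Trans. Inform. Theory}, 25(2), 1979.

\bibitem{Haviv18}
I.~Haviv.
On minrank and the Lov\'asz theta function.
arXiv:1802.03920, 2018.

\bibitem{KMS98}
D.~Karger, R.~Motwani, and M.~Sudan.
Approximate graph coloring by semidefinite programming.
{\em J. ACM}, 45(2), 1998.

\bibitem{Linz24}
W.~Linz.
$L$-systems and the Lov\'asz number.
arXiv:2402.05818, 2024.

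\bibitem{Lovasz79}
L.~Lov\'asz.
On the Shannon capacity of a graph.
{\em IEEE Trans. Inform. Theory}, 25(1), 1979.

\bibitem{LS09}
E.~Lubetzky and U.~Stav.
Nonlinear index coding outperforming the linear optimum.
{\em IEEE Trans. Inform. Theory}, 55(8), 2009.

\bibitem{Raz05}
R.~Raz.
Extractors with weak random seeds.
In {\em Proc. 37th STOC}, 2005. Full version: ECCC TR04-099.

\bibitem{Shannon56}
C.~E. Shannon.
The zero error capacity of a noisy channel.
{\em IRE Trans. Inform. Theory}, 2(3), 1956.

\bibitem{Zuckerman07}
D.~Zuckerman.
Linear degree extractors and the inapproximability of Max Clique and Chromatic Number.
{\em Theory of Computing}, 3:103--128, 2007.

\end{thebibliography}

\end{document}
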